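# The determinant of a pseudo-Laplacian from Poisson's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Aissiou–Hillairet–Kokotov formula comparing the zeta-determinants of the Laplacian and a pseudo-Laplacian on a closed manifold of dimension 2 or 3. The relative zeta function and the logarithmic derivative of the comparison factor are integrals over the same union of real intervals, and Euler's beta integral converts one into the other. One argument covers both dimensions and all complex values of the spectral parameter. The only large-parameter estimate it needs comes from the leading term of the heat kernel at one point.

## 1. The theorem

Let $X$ be a closed Riemannian manifold of dimension $d\in\{2,3\}$, with Laplacian $\Delta\ge0$. Fix $P\in X$. Let $\delta$ be the Dirac mass at $P$, let $r$ be the distance to $P$, and put

$$G=\frac{\log r}{2\pi}\quad(d=2),\qquad G=-\frac1{4\pi r}\quad(d=3).$$

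We use the definitions of [CdV] and [AHK]. Apart from $\Delta$ itself, the self-adjoint extensions of $\Delta|_{C_c^\infty(X\setminus\{P\})}$ are the *pseudo-Laplacians* $\Delta_\alpha$, $0<\alpha<\pi$. A function $u\in L^2(X)$ lies in the domain of $\Delta_\alpha$ if, for some constants $C$ and $c$,

$$\Delta u-C\delta\in L^2(X),\qquad u=c\,(G+\cot\alpha)+o(1)\quad(r\to0). \tag{1}$$

Then $\Delta_\alpha u=\Delta u-C\delta$. The *scattering coefficient* $F$ is defined by the expansion of the Green function $g_z=(\Delta-z)^{-1}\delta$:

$$g_z=-G-F(z)+o(1)\qquad(r\to0). \tag{2}$$

For $A=\Delta$ or $\Delta_\alpha$, let $\zeta(s,A-\lambda)$ be the continuation of $\sum(t-\lambda)^{-s}$, summed over the eigenvalues $t$ of $A$ with multiplicity. Set

$$\det(A-\lambda)=\exp\bigl(-\zeta'(0,A-\lambda)\bigr).$$

When $d=2$ and $A=\Delta_\alpha$, one replaces $\zeta$ by $\zeta+s\log s$ in this definition, following [KLP] and [AHK]. We use principal powers. Changing the logarithms of finitely many eigenvalues changes $\zeta'(0)$ by an element of $2\pi i\mathbb Z$, so the cut used in [AHK] gives the same determinant.

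**Theorem** ([AHK, Theorems 1 and 2]). *Let $0<\alpha<\pi$, and let $\lambda\in\mathbb C$ lie outside the spectra of $\Delta$ and $\Delta_\alpha$.*

1. *If $d=3$, then $\zeta(s,\Delta_\alpha-\lambda)$ continues meromorphically to $\operatorname{Re}s>-\frac12$ and is regular at $0$. If $d=2$, it continues meromorphically to $\{\operatorname{Re}s>-1\}\setminus(-1,0]$, and*
$$\zeta(s,\Delta_\alpha-\lambda)+s\log s=f_1(s)+f_2(s)\,s^2\log s$$
*with $f_1,f_2$ holomorphic near $0$. In both cases the determinant is therefore defined.*

2. *With $C_2=4\pi e^\gamma$ and $C_3=4\pi$, where $\gamma$ is Euler's constant,*
$$\det(\Delta_\alpha-\lambda)=C_d\,\bigl(F(\lambda)-\cot\alpha\bigr)\det(\Delta-\lambda).$$

## 2. Earlier proofs and what is new

The theorem is due to Aissiou, Hillairet and Kokotov [AHK]. Following Hillairet and Kokotov [HK], they take the trace of Krein's resolvent formula and insert it into a contour integral. They then treat the two dimensions separately.

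Kokotov and Korikov [KK] extended the two-dimensional formula to line bundles. They too use Krein's formula and a contour integral, together with Fay's resolvent expansion and the exponential integral. Liou [Li] uses Krein's formula and a resolvent trace identity for conic Laplacians, under a zeta-regularity hypothesis. The general results of Hartmann and Lesch [HL] assume a meromorphic zeta function, which fails here when $d=2$. The proofs in [AHK] and [KK] are the simplest earlier ones that I know.

**What is new is the proof.** It cites none of the lemmas of [AHK], and it replaces their ingredients as follows.

| In [AHK] | Here |
|---|---|
| Krein's resolvent formula and a trace identity | An eigenvalue count and Poisson's formula |
| A contour around a bent cut, its collapse, and a remainder lemma from [HK] | A beta integral and Fubini's theorem |
| Fay's resolvent expansion ($d=2$), the off-diagonal heat expansion and Bessel functions ($d=3$), and differentiation of the resulting asymptotics | The leading on-diagonal heat term, for both dimensions |
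| The exponential integral and a limit in a cutoff parameter | One integration by parts and $\Gamma'(1)=-\gamma$ |

The individual tools are classical. The eigenvalue count is Colin de Verdière's [CdV, Theorem 2]. Identity (5) below is a form of M. G. Krein's product formula for meromorphic Herglotz functions [Le, §27.2] and of the exponential representation in [AD]. Both are proved here. The underlying idea, that the argument of a Weyl function is a spectral shift function, is well known (see [BGN]) and is noted in [AHK]. An integral like (7) also appears in the contour method. Here it is reached directly, and evaluated from the leading growth of $F$.

Besides the definitions in §1, we use three standard facts.

**(A)** The domain of $\Delta$ is $H^2(X)$. It embeds continuously in $C(X)$ and compactly in $L^2(X)$.

**(B)** [MP] The heat kernel at $(P,P)$ satisfies $p(\tau)=(4\pi\tau)^{-d/2}(1+O(\tau))$ as $\tau\to0$. The series $\zeta(s,\Delta-\lambda)$ converges absolutely for $\operatorname{Re}s>d/2$, continues meromorphically to $\mathbb C$, and is regular at $0$.

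**(C)** (Poisson's formula [Ga, Chapter I].) A bounded harmonic function $v$ on the upper half-plane, with boundary values $v(t)$ almost everywhere, satisfies
$$v(z)=\frac1\pi\int_{\mathbb R}v(t)\operatorname{Im}\frac1{t-z}\,dt.$$

## 3. Proof

Put $m=F-\cot\alpha$ and $\theta=2-d/2$.

### Step 1. The function $m$

Let $(\varphi_k)$ be a real orthonormal eigenbasis of $\Delta$, with eigenvalues $\lambda_k$. Put $w_k=\varphi_k(P)^2$ and $S=\{\lambda_k:w_k\ne0\}$. All sums over $k$ omit the terms with $w_k=0$.

By (A), $\delta\in H^{-2}(X)$, that is, $\sum w_k(1+\lambda_k)^{-2}<\infty$. Hence the formula

$$g_z=\sum_k\frac{\varphi_k(P)}{\lambda_k-z}\,\varphi_k$$

extends $g_z$ to an $L^2$ solution of $(\Delta-z)g_z=\delta$ for every $z\notin S$. The series for $g_z-g_{-1}$ converges in $H^2$, so it can be evaluated at $P$. Thus (2) holds for all $z\notin S$, with

$$m(z)=m(-1)-\sum_k w_k\Bigl(\frac1{\lambda_k-z}-\frac1{\lambda_k+1}\Bigr),\qquad m'(z)=-\sum_k\frac{w_k}{(\lambda_k-z)^2}. \tag{3}$$

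So $m$ is meromorphic, with simple poles exactly at $S$. It is real on $\mathbb R\setminus S$, and $\operatorname{Im}m<0$ on the upper half-plane.

The function $p(\tau)=\sum w_ke^{-\tau\lambda_k}$ is bounded for $\tau\ge1$. By (B), therefore, $p(\tau)=(4\pi\tau)^{-d/2}+O(1+\tau^{1-d/2})$ for all $\tau>0$. As $x\to+\infty$, (3) gives

$$\frac d{dx}\,4\pi m(-x)=4\pi\int_0^\infty\tau e^{-x\tau}p(\tau)\,d\tau=(4\pi)^{1-d/2}\,\Gamma(\theta)\,x^{-\theta}+O(x^{-\theta-1}).$$

The main term is $1/x$ for $d=2$ and $1/(2\sqrt x)$ for $d=3$. Integrating, we find:

- If $d=2$, then $4\pi m(-x)=\log(x/a)+O(1/x)$ for some $a>0$, whose value will not matter. Put $q(x)=\log(x/a)$.
- If $d=3$, then $4\pi m(-x)=\sqrt x+O(1)$. Put $q(x)=\sqrt x$ and $a=1$.

By (3), $|m'(z)|\le|m'(\operatorname{Re}z)|$ when $\operatorname{Re}z<0$. So $m(\lambda-x)-m(-x)=O(x^{-\theta})$ for each fixed $\lambda\in\mathbb C$, and

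$$4\pi m(\lambda-x)=q(x)\bigl(1+O(x^{-\theta})\bigr)\qquad(x\to+\infty). \tag{4}$$

### Step 2. The set where $m$ is negative

Since $p(\tau)\to\infty$ as $\tau\to0$, the set $S=\{\nu_0<\nu_1<\cdots\}$ is infinite. By (3) and (4), $m$ decreases from $+\infty$ to $-\infty$ on each component of $\mathbb R\setminus S$, with $m'<0$. Its zeros $\mu_j$ are therefore simple, and

$$\mu_0<\nu_0<\mu_1<\nu_1<\cdots,\qquad E:=\{t\in\mathbb R\setminus S:m(t)<0\}=\bigcup_{j\ge0}(\mu_j,\nu_j).$$

On the upper half-plane, $\operatorname{Im}\log m\in(-\pi,0)$ is bounded and harmonic. Away from the zeros and poles, its boundary values are $-\pi$ on $E$ and $0$ off $E$. By (C),

$$\operatorname{Im}\log m(z)=-\int_E\operatorname{Im}\frac1{t-z}\,dt.$$

The operator $2i\partial_z$ sends $\operatorname{Im}f$ to $f'$ for holomorphic $f$. Applying it gives

$$-\frac{m'(z)}{m(z)}=\int_E\frac{dt}{(t-z)^2}\qquad(\operatorname{Im}z>0). \tag{5}$$

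### Step 3. The eigenvalues of $\Delta_\alpha$

*The spectrum of $\Delta_\alpha$ is obtained from that of $\Delta$ by deleting one copy of each $\nu_j$ and adding one copy of each $\mu_j$.*

The domain of $\Delta_\alpha$ lies in $H^2+\mathbb Cg_{-1}$, which embeds compactly in $L^2$. So the spectrum is discrete. Fix $t\in\mathbb R$ and let $V=\ker(\Delta-t)$. The elements of $\ker(\Delta_\alpha-t)$ are the $L^2$ solutions of $(\Delta-t)u=C\delta$, $C\in\mathbb C$, that have the expansion in (1).

- Suppose $t\in S$. Pairing the equation with an element of $V$ that is nonzero at $P$ gives $C=0$. So $u\in V$, and (1) says $u(P)=0$. The multiplicity drops by one.
- Suppose $t\notin S$. Then all elements of $V$ vanish at $P$, and the solutions are $u\in Cg_t+V$. By (2), $u=-C(G+F(t))+o(1)$, so (1) says $Cm(t)=0$. The multiplicity rises by one if $m(t)=0$ and is otherwise unchanged.

### Step 4. The relative zeta function

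Choose $n$ with $\mu_n>\operatorname{Re}\lambda$, and let $E_n=\bigcup_{j\ge n}(\mu_j,\nu_j)$. By interlacing and (B), both zeta series converge absolutely for $\operatorname{Re}s>d/2$. There Step 3 gives

$$\zeta(s,\Delta_\alpha-\lambda)-\zeta(s,\Delta-\lambda)=\sum_{j<n}\bigl[(\mu_j-\lambda)^{-s}-(\nu_j-\lambda)^{-s}\bigr]+Z(s), \tag{6}$$

where

$$Z(s)=s\int_{E_n}(t-\lambda)^{-s-1}\,dt.$$

This integral is holomorphic for $\operatorname{Re}s>0$.

Remove the same $n$ zeros and poles from $m$ by setting

$$M(z)=4\pi m(z)\prod_{j<n}\frac{\nu_j-z}{\mu_j-z}.$$

This function is holomorphic and zero-free for $\operatorname{Re}z<\mu_n$. The $j$th factor has logarithmic derivative $\int_{\mu_j}^{\nu_j}(t-z)^{-2}dt$. So (5) holds with $M,E_n$ in place of $m,E$, and by analyticity it holds throughout $\operatorname{Re}z<\mu_n$.

At $z=\lambda-x$ the finite product is $1+O(1/x)$. By (4), we can therefore choose a smooth branch $L(x)=\log M(\lambda-x)$, $x\ge0$, with

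$$L'(x)=\int_{E_n}\frac{dt}{(t-\lambda+x)^2},\qquad L(x)=\log q(x)+O(x^{-\theta})\quad(x\to\infty).$$

For $0<s<1$ and $\operatorname{Re}b>0$, Euler's beta integral gives

$$s\,b^{-s-1}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{x^{-s}}{(b+x)^2}\,dx.$$

Put $b=t-\lambda$ and integrate over $E_n$. Fubini's theorem applies because $|b+x|\ge\operatorname{Re}b+x$ and $\int_{E_n}(t-\operatorname{Re}\lambda)^{-s-1}dt<\infty$. We obtain

$$Z(s)=\frac{\sin\pi s}{\pi}\int_0^\infty x^{-s}L'(x)\,dx\qquad(0<s<1). \tag{7}$$

### Step 5. The derivative at $s=0$

Integrate by parts on $[a,\infty)$. The integral in (7) becomes $Q(s)+h(s)$, where

$$Q(s)=s\int_a^\infty x^{-s-1}\log q(x)\,dx,$$

$$h(s)=\int_0^a x^{-s}L'(x)\,dx-a^{-s}L(a)+s\int_a^\infty x^{-s-1}\bigl(L(x)-\log q(x)\bigr)\,dx.$$

The function $L-\log q$ is integrable near $a$ and is $O(x^{-\theta})$ at infinity. So $h$ is holomorphic for $-\theta<\operatorname{Re}s<1$, and $h(0)=-L(0)$.

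The substitution $x=ae^{u/s}$ evaluates $Q$:

$$Q(s)=\begin{cases}\displaystyle a^{-s}\int_0^\infty e^{-u}\log\frac us\,du=-a^{-s}(\gamma+\log s),&d=2,\\[3mm] \displaystyle\int_0^\infty e^{-u}\,\frac u{2s}\,du=\frac1{2s},&d=3.\end{cases}$$

The identity $Z=\pi^{-1}\sin(\pi s)\,(Q+h)$, together with (6) and (B), now proves part 1 of the theorem. For $d=2$, note that the entire function $s-\pi^{-1}a^{-s}\sin\pi s$ is divisible by $s^2$. As $s\to0$, the same identity gives

$$\begin{aligned}Z(s)+s\log s&=-\bigl(\gamma+L(0)\bigr)s+O(|s^2\log s|)&&(d=2),\\ Z(s)&=\tfrac12-L(0)\,s+O(|s|^2)&&(d=3).\end{aligned}$$

Since $e^{L(0)}=M(\lambda)$, the term $Z$ in (6) contributes the factor $\frac{C_d}{4\pi}M(\lambda)$ to the ratio of determinants. The finite sum contributes $\prod_{j<n}(\mu_j-\lambda)/(\nu_j-\lambda)$. Hence

$$\frac{\det(\Delta_\alpha-\lambda)}{\det(\Delta-\lambda)}=\frac{C_d}{4\pi}\,M(\lambda)\prod_{j<n}\frac{\mu_j-\lambda}{\nu_j-\lambda}=C_d\,m(\lambda).$$

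This proves part 2. ∎

## 4. The zero mode

The same computation gives the two corollaries of [AHK], without passing to a limit in the determinants.

**Corollary.** *Let $X$ be connected, and let $\det^*\Delta$ denote the determinant with the zero eigenvalue omitted. For every $0<\alpha<\pi$,*

$$\det\Delta_\alpha=-\frac{C_d}{\operatorname{Vol}X}\,{\det}^*\Delta.$$

*Proof.* Here $\nu_0=0$ is a simple eigenvalue of $\Delta$, with weight $w_0=1/\operatorname{Vol}X$. By Step 3, $\Delta_\alpha$ is invertible. The computation of $Z$ required only $\operatorname{Re}\lambda<\mu_n$, so it applies at $\lambda=0$. Omitting the zero eigenvalue removes the term $(\nu_0-\lambda)^{-s}$ from (6). By (3),

$$\frac{\det\Delta_\alpha}{\det^*\Delta}=\frac{C_d}{4\pi}\,M(0)\,\frac{\prod_{0\le j<n}\mu_j}{\prod_{1\le j<n}\nu_j}=C_d\lim_{z\to0}\bigl(-z\,m(z)\bigr)=-\frac{C_d}{\operatorname{Vol}X}.\qquad∎$$
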